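# Lies and Linearity: Uniqueness of Equilibrium in the Gaussian Reporting Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of costly misreporting with normal shocks are usually solved by conjecturing that beliefs are linear in the report. We prove that nothing is lost by this conjecture when the sender's benefit from higher beliefs is private. For all parameter values, the game of Fischer and Verrecchia (2000), with or without language noise, has exactly one equilibrium among all measurable strategies and beliefs. We then add the deception cost of Bertomeu and Cheynel (2026). If the variance of the benefit exceeds an explicit threshold, the increasing linear equilibrium is the only equilibrium with nondecreasing beliefs. If there is also no decreasing linear equilibrium, it is the only equilibrium.

## 1 Introduction

Is the linear equilibrium of a misreporting game a prediction of the model, or a choice made by the modeler? Signalling games typically have many equilibria. When the sender's benefit from higher beliefs is known, the linear separating equilibrium of Stein (1989) coexists with partially pooling equilibria in which the sender lies less on average (Guttman, Kadan, and Kandel 2006). Fischer and Verrecchia (2000) made the benefit private and normally distributed, and their specification became a standard model of biased reporting. It is solved within the linear class. Its comparative statics, and the structural estimates built on them (e.g., Luneva 2022), presume that no other equilibrium is played.

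Bertomeu and Cheynel (2026) raise the same issue in a model that adds a noisy language and a cost of deception. They rank penalties by their effects on the linear equilibrium, and leave open whether a nonlinear equilibrium could communicate more efficiently. This study takes up the version of their model with a private benefit, which contains that of Fischer and Verrecchia. We allow beliefs to be any measurable function of the report.

We obtain three results. First, without deception costs, the game has exactly one equilibrium, for every lying cost and every positive variance of the benefit. Pooling, gaps and nonlinear separation are all impossible. Second, with deception costs, the increasing linear equilibrium is the only one with nondecreasing beliefs, provided the variance of the benefit exceeds an explicit threshold. Above that threshold, uniqueness among linear equilibria implies uniqueness among all equilibria. Third, without deception costs, uniqueness among nondecreasing beliefs survives positive correlation between the benefit and the truthful message. The results do not cover positive deception costs below the threshold. In particular, they do not cover the baseline of Bertomeu and Cheynel, in which the benefit is known.

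The intuition is that a report which is rewarded too generously attracts the senders who care most about beliefs. These senders inflate the most, so the report must be bad news, which contradicts its generous reward. The difficulty is to make this argument work when beliefs have kinks or spikes, when types jump between distant reports, and when no report is the most over-rewarded.

The closest results assume regularity. For a known benefit, Bertomeu and Cheynel (2026, Section B.5) derive linearity when beliefs are increasing and piecewise smooth and every type has a unique optimal report. The last requirement prevents the lines of types that send different reports from crossing, and it yields linearity without using Bayes' rule. Bertomeu (2026) works in a similar class and expresses Bayes' rule as a second-order differential equation. Bénabou and Tirole (2006) and Frankel and Kartik (2019) study linear equilibria of related games with multidimensional types. We know of no earlier proof that the Fischer–Verrecchia equilibrium is unique.

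The analogous question for the one-period Kyle model was settled by Monteiro and Tourky (2026), after McLennan, Monteiro, and Tourky (2017). Their proof rests on a sharp bound on noise traders' losses, and we do not use it. Normality alone does not guarantee uniqueness: Pálvölgyi and Venter (2016) construct discontinuous equilibria in the Grossman–Stiglitz model. Our method adapts the comparison principle for viscosity solutions (Crandall, Ishii, and Lions 1992) and a measure contraction inequality (Ohta 2007). The underlying geometry resembles that of principal curves (Hastie and Stuetzle 1989).

## 2 The Model

### 2.1 Model setup

The state is $\theta\sim N(0,\sigma_\theta^2)$. The sender observes a signal $s=\theta+\epsilon$ with $\epsilon\sim N(0,\sigma_\epsilon^2)$, a language noise $x\sim N(m_x,\sigma_x^2)$, and a benefit $y\sim N(m_y,\sigma_y^2)$. The shocks $\theta,\epsilon,x,y$ are independent, with $\sigma_\theta,\sigma_y>0$ and $\sigma_\epsilon,\sigma_x\ge0$. Write $\lambda=\sigma_\theta^2/\mathrm{Var}(s)$ and $\Delta=\mathrm{Var}(s+x)/\sigma_\theta^2$, so that $\lambda\Delta\ge1$. A report $r\in\mathbb R$ induces the belief $P(r)$ and gives the sender
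$$
u(r;s,x,y)=yP(r)-\frac c2(r-s-x)^2-\frac e2\big(P(r)-\lambda s\big)^2. \tag{1}
$$
Here $c>0$ is the lying cost and $e\ge0$ is the deception cost. This is the model of Bertomeu and Cheynel (2026, Section B.2). Fischer and Verrecchia (2000) is the case $e=0$, $x\equiv0$.

**Definition 1.** An equilibrium is a pair of real-valued Borel functions $(R,P)$ such that (i) $R(s,x,y)$ maximizes $u(\cdot\,;s,x,y)$ for each $(s,x,y)$, and (ii) $P(R)=\mathbb E(\theta\mid R)$ almost surely.

Beliefs off the path are unrestricted. Allowing mixed strategies changes nothing, since almost every type will have a unique optimal report.

Let $\kappa=e/c$. Call $Z=(U,Y)=\big(s+x,\ (y+e\lambda s)/c\big)$ the *type*, and call a report–belief pair $q=(r,\pi)$ an *outcome*. Dividing (1) by $c$ and dropping terms free of $r$, type $z=(U,Y)$ maximizes
$$
V(z,q)=Ur+Y\pi-\tfrac12(r^2+\kappa\pi^2) \tag{2}
$$
over the graph of $P$. With $o(q)=(r,\kappa\pi)$,
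$$
V(z,q')-V(z,q)=\Big(z-\tfrac{o(q)+o(q')}{2}\Big)\cdot(q'-q). \tag{3}
$$
The type is a nondegenerate normal vector, with mean $\mu$ and density $f$, and
$$
\Theta(z)\equiv\mathbb E(\theta\mid Z=z)=aU+dY+\Theta_0 .
$$
We refer to any game with these features as a *reduced game*.

### 2.2 Linear equilibrium

Suppose beliefs have slope $p$ at $q$. The types that satisfy the first-order condition there form the line $\mathcal L(q,p)$ through $o(q)$ with direction $(-p,1)$. Infinite slopes are allowed, with directions understood as limits. Compare the mean state on this line with the belief:
$$
\mathcal E(q,p)\equiv\mathbb E\big(\theta\mid Z\in\mathcal L(q,p)\big)-\pi=b(p)r+b_0(p)-g(p)\pi, \tag{4}
$$
where
$$
b(p)=\frac{\mathrm{Cov}(\theta,U+pY)}{\mathrm{Var}(U+pY)},\qquad b_0(p)=\mathbb E\theta-b(p)\mathbb E(U+pY),\qquad g(p)=1-\kappa p\,b(p).
$$
These are bounded rational functions of $p$. Where $g(p)>0$, put $\phi=b/g$, $\phi_0=b_0/g$ and $B(r,p)=\phi(p)r+\phi_0(p)$. Then $\mathcal E=g(p)\,(B(r,p)-\pi)$. Each fixed point $\phi(p)=p$ yields the linear equilibrium $P(r)=B(r,p)$.

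**Condition S.** $\mathrm{Cov}(U,Y)\ge0$, $a>0$ and $d\ge0$, with $d=0$ if $\kappa=0$. Further, $g>0$ on $[0,\infty]$, and there is $\beta>\bar p\equiv d/a$ such that $\phi>\beta$ on $[0,\beta)$ and $\phi<\beta$ on $(\beta,\infty]$.

Under Condition S, we write $P^*(r)=B(r,\beta)$. The inequality $\beta>\bar p$ says that, among the types who send a given report in this equilibrium, a higher $Y$ is bad news.

**Lemma 1.** *Condition S holds if*
$$
\sigma_y^2>ce\,\sigma_\theta^2\Delta(\lambda\Delta-1), \tag{5}
$$
*and in particular if $e=0$. With $\varsigma=\sigma_y^2/(c^2\sigma_\theta^2)$, the slope $\beta<1/\Delta$ is the positive root of*
$$
\varsigma\beta^3+\kappa\beta^2+(\Delta-\kappa\lambda)\beta-1=0. \tag{6}
$$
*The linear equilibrium is*
$$
P^*(r)=\beta\Big(r-m_x-\frac{\beta m_y}{c}\Big),\qquad R^*=\frac{U+\beta Y-\kappa\beta P^*(0)}{1+\kappa\beta^2}. \tag{7}
$$

This is the equilibrium computed by Bertomeu and Cheynel. They also encounter (5), as the condition under which $\beta<1/\Delta$.

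## 3 Analysis

### 3.1 Preliminaries

Fix an equilibrium of a reduced game. The value $\Psi(z)=\sup_rV(z,(r,P(r)))$ is finite and convex, hence differentiable almost everywhere. Where it is differentiable, the optimal outcome must be $q(z)=\nabla\Psi(z)$.

Let $K$ be the support of the law of $q(Z)$. Then $\Psi=\sup_{q\in K}V(\cdot,q)$, because both sides are convex and they agree almost everywhere. The *cell* of $q\in K$ is
$$
\mathcal C(q)=\{z:V(z,q)=\Psi(z)\}.
$$
It is closed and convex, and it contains $o(q)$. By (3), $(z-z')\cdot(q-q')\ge0$ whenever $z\in\mathcal C(q)$ and $z'\in\mathcal C(q')$. We call this inequality *monotonicity*.

**Lemma 2.** *If $\kappa>0$, $K$ is the graph of $P$. If $\kappa=0$, $K$ is bounded over bounded sets of reports and has a point over every report. In that case, if $K$ is the graph of a continuous function, that function is $P$.*

Bayes' rule holds only almost surely, so we need a property of posteriors that survives limits. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be given by the inverse covariance matrix of $Z$, so that $f(z)\propto\exp(-\|z-\mu\|^2/2)$. A probability measure $\nu$ *contracts to* $\hat z$ if, writing $z_t=\hat z+t(z-\hat z)$,
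$$
t^2\int h(z_t)\frac{f(z_t)}{f(z)}\,\nu(dz)\le\int h\,d\nu \tag{8}
$$
for all $t\in(0,1)$ and all continuous $h\ge0$ with compact support.

We call $\nu$ an *admissible posterior* at $q$ if it is carried by $\mathcal C(q)$, contracts to $o(q)$, and satisfies $\int\Theta\,d\nu=\pi$. A *right (left) slope* of $P$ is any subsequential limit in $[-\infty,\infty]$ of right (left) difference quotients.

**Lemma 3.**

*(i) Every $q\in K$ has an admissible posterior. The support of an admissible posterior is star-shaped about $o(q)$, and its mean $w$ satisfies, with $\hat z=o(q)$,*
$$
\langle w-\hat z,\ w-\mu\rangle\le2. \tag{9}
$$

*(ii) Suppose $K$ is the graph of a continuous $P$, and $p$ is a right (left) slope at $q$. Then $(z-o(q))\cdot(1,p)\le0$ (respectively $\ge0$) on $\mathcal C(q)$. Moreover, some admissible posterior at $q$ is carried by $\mathcal L(q,p)$.*

*(iii) Suppose in addition that $P$ is nondecreasing. For almost every outcome whose cell has empty interior, the posterior mean of $Z$ satisfies (9) for every $\hat z\in\mathcal C(q)$.*

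Inequality (9) replaces the differential equation that is available when beliefs are smooth.

### 3.2 Uniqueness without deception costs

**Proposition 1.** *Let $e=0$. For all values of the other parameters, (7) is the only equilibrium. The conclusion $P=P^*$ holds even if only almost every type is required to optimize.*

The proof has three steps. The first shows that beliefs are continuous and ordered.

**Lemma 4.** *Let $\kappa=0$ and assume Condition S. If $\mathrm{Cov}(U,Y)=0$, or if $P$ is nondecreasing, then $P$ is continuous and nondecreasing, and $K$ is its graph.*

If a lower report earned a weakly higher belief, we could find two such reports whose senders are separated by their truthful messages. The higher report would then be better news, a contradiction.

The second step bounds the belief at a report that is chosen by a type with a very large benefit. The *foot* of a line is its point closest to $\mu$ in $\|\cdot\|$. This is also the mean of $Z$ conditional on the line.

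**Lemma 5.** *Assume Condition S. Suppose that $K$ is the graph of a continuous $P$ and that $P(r)-\bar pr$ is nondecreasing. There is a constant $C$ with the following property for almost every type $z$. Let $q=q(z)$, and suppose $z-o(q)$ is a positive multiple of $(-p,1)$ with $p\in[0,\infty]$. If*
$$
\xi\equiv\frac{\langle z-\mu,\ z-o(q)\rangle}{\|z-o(q)\|}>0,
$$
*then $\mathcal E(q,p)\ge-C/\xi$.*

Here $\xi$ is the distance by which $z$ lies beyond the foot of $\mathcal L(q,p)$. If a distant type sends a report, then so do the intermediate types on that line, and they pull the belief down.

The delicate case is a kink, at which a two-dimensional set of types pools. There we apply Bayes' rule both at the kink and at the reports next to it. An inequality for normal densities on a wedge (Lemma A in the Appendix) reconciles the two.

The third step applies this bound to types whose benefit tends to infinity. Such types seek out the reports at which $P-P^*$ is largest.

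**Lemma 6.** *Under the hypotheses of Lemma 5, $P=P^*$.*

**Corollary 1.** *Let $e=0$. Equilibrium reports are normally distributed. As $\sigma_y\to0$, equilibrium beliefs converge to $\big(r-m_x-m_y/(c\Delta)\big)/\Delta$, the linear separating equilibrium of the game with a known benefit.*

Arbitrarily small normal uncertainty about motives therefore selects Stein's equilibrium and eliminates the pooling equilibria of Guttman, Kadan, and Kandel (2006). In this model, a discontinuity in the distribution of reports cannot be explained by the choice of equilibrium.

## 4 Deception Costs and Correlated Motives

A deception cost makes senders with good signals more eager for high beliefs, so eagerness is no longer purely bad news. Inequality (5) ensures that the private benefit remains the dominant source of eagerness.

**Proposition 2.** *Let $e>0$ and suppose (5) holds.*

*(i) The only equilibrium with nondecreasing $P$ is (7).*

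*(ii) If (6) has no negative root, (7) is the only equilibrium.*

A negative root of (6) gives a decreasing linear equilibrium, so the additional hypothesis in (ii) is necessary. It holds, for example, when $e^2\sigma_\theta^2\le4\sigma_y^2(\Delta-e\lambda/c)$. Both hypotheses hold for all small $e$ given $\sigma_y$, and for all large $\sigma_y$ given $e$. For these parameters the efficiency question of Bertomeu and Cheynel has a negative answer: there is no nonlinear equilibrium.

The only new ingredient is a replacement for Lemma 4.

**Lemma 7.** *Let $\kappa>0$ and assume Condition S. If $P$ is nondecreasing, or if no linear equilibrium has negative slope, then $P$ is continuous and $P(r)-\bar pr$ is nondecreasing.*

Because the lemmas concern reduced games, they also apply to correlated types.

**Corollary 2.** *Consider a reduced game with $\kappa=d=0$, $a>0$ and $\mathrm{Cov}(U,Y)\ge0$. It has exactly one equilibrium with nondecreasing beliefs, and that equilibrium is linear.*

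This covers the normal version of the linear-quadratic specification of Frankel and Kartik (2019), when the market values the natural action and gaming ability is written as a weight on the benefit.

## 5 Conclusion

With a private, normally distributed benefit and no deception cost, linearity follows from optimality and Bayes' rule. The same is true with deception costs under the conditions of Proposition 2. In these cases, conclusions about bias, informativeness and welfare that were derived for the linear equilibrium do not depend on equilibrium selection.

The argument has two limits. It uses types with very large positive and negative benefits, so it does not address bounded benefits. It also fails when (5) is reversed, as happens when deception costs grow without bound at a fixed lying cost and positive language noise. Eagerness then becomes good news, and the comparison in Lemma 5 changes sign.

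## Appendix: Omitted Proofs

Throughout, $C$ denotes a constant that may depend on the parameters and the equilibrium, but not on the type or outcome considered. We write $o$ for $o(q)$. Reversing the signs of $U,Y,r,\pi$ and $\theta$ gives a reduced game with the same $\kappa,a,d,b,g$. We call this *reflection*.

**Proof of Lemma 1:** In units of $\sigma_\theta^2$,
$$
\mathrm{Var}\,U=\Delta,\quad \mathrm{Cov}(U,Y)=\kappa,\quad \mathrm{Var}\,Y=\kappa^2\lambda+\varsigma,\quad \mathrm{Cov}(\theta,U)=1,\quad \mathrm{Cov}(\theta,Y)=\kappa\lambda .
$$
Hence $(a,d)$ is a positive multiple of $(\varsigma,\kappa(\lambda\Delta-1))$, and (5) is equivalent to $\bar p<1/\Delta$. Further,
$$
g(p)=\frac{\Delta+\kappa p+\varsigma p^2}{\Delta+2\kappa p+(\kappa^2\lambda+\varsigma)p^2},\qquad
\phi(p)=\frac{1+\kappa\lambda p}{\Delta+\kappa p+\varsigma p^2}=\frac1\Delta-\frac{\varsigma(1-\bar p/p)}{\Delta(\Delta/p^2+\kappa/p+\varsigma)} .
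$$
So $g>0$ on $[0,\infty]$. Also $\phi\ge1/\Delta$ on $[0,\bar p]$, and $\phi$ decreases strictly from $1/\Delta$ to $0$ on $[\bar p,\infty]$. Its only nonnegative fixed point is therefore some $\beta\in(\bar p,1/\Delta)$, and Condition S follows. Equation (6) is $\phi(\beta)=\beta$. Equation (7) follows from (4) and the first-order condition. $\Box$

**Proof of Lemma 2:** The set $K$ lies in the closure of the graph of $P$.

Let $\kappa>0$, and let $q$ be in that closure. Then $\Psi(o)=V(o,q)$, and $V(o,\cdot)$ is a strictly concave quadratic maximized at $q$. Hence $q\in K$. Since type $o$ has an optimal report, $q$ is also in the graph.

Let $\kappa=0$. Finiteness of $\Psi(0,\pm1)$ gives $|P(r)|\le r^2/2+C$. Since $\Psi(U,0)=U^2/2$, the reports in $K$ are dense. As $K$ is closed and bounded over bounded sets of reports, it has a point over every report. If $K$ is the graph of a continuous $\hat P$, then as $Y\to0$,
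$$
YP(r_0)\le\sup_r\{Y\hat P(r)-(r-r_0)^2/2\}=Y\hat P(r_0)+o(|Y|).
$$
Taking both signs of $Y$ gives $P(r_0)=\hat P(r_0)$. $\Box$

**Proof of Lemma 3:**

*Step 1: Consequences of (8).* Concentrating $h$ near $z_t$ shows that the support of $\nu$ is star-shaped about $\hat z$. Letting $h\uparrow1$ and applying Jensen's inequality gives
$$
\int\Big[(1-t)\langle z-\hat z,z-\mu\rangle-\tfrac12(1-t)^2\|z-\hat z\|^2\Big]\nu(dz)\le-2\log t .
$$
The integrand is a quadratic in $z$ with positive leading coefficient, so $\nu$ has finite second moments. Dividing by $1-t$ and letting $t\uparrow1$,
$$
\int\langle z-\hat z,z-\mu\rangle\,\nu(dz)\le2. \tag{A.1}
$$
Jensen's inequality now gives (9).

*Step 2: A criterion for contraction.* Let $\nu_q$ be the conditional law of $Z$ given $q(Z)=q$. For almost every $q$, it is carried by $\mathcal C(q)$ and $\int\Theta\,d\nu_q=\pi$.

Let $\hat z(q)\in\mathcal C(q)$ be a Borel selection on a Borel set $F\subset K$. On $\{z:q(z)\in F\}$, define $T(z)=tz+(1-t)\hat z(q(z))$. Suppose that, for every $t\in(0,1)$ and every Borel set $E$, Lebesgue measure satisfies
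$$
|T^{-1}(E)|\le t^{-2}|E|. \tag{A.2}
$$
By convexity, $T(z)\in\mathcal C(q(z))$. By (A.2), $\Psi$ is differentiable at $T(z)$ for almost every $z$, so $q(T(z))=q(z)$ almost everywhere. For Borel $F'\subset F$, (A.2) then gives
$$
t^2\int_{q(z)\in F'}h(T(z))f(T(z))\,dz\le\int_{q(z)\in F'}h(z)f(z)\,dz .
$$
Using countable dense families of $t$ and $h$, we conclude that $\nu_q$ contracts to $\hat z(q)$ for almost every $q\in F$.

*Step 3: Part (i).* Take $\hat z(q)=o(q)$.

If $\kappa=0$, then $T(U,Y)=(tU+(1-t)r(U,Y),\,tY)$, and $r(U,Y)$ is nondecreasing in $U$ by monotonicity. Fubini's theorem gives (A.2).

If $\kappa>0$, use the inner product $(z,z')_\kappa=UU'+YY'/\kappa$. Then
$$
(T(z)-T(z'),z-z')_\kappa=t|z-z'|_\kappa^2+(1-t)(q(z)-q(z'))\cdot(z-z')\ge t|z-z'|_\kappa^2 .
$$
So $T^{-1}$ is $1/t$-Lipschitz, and (A.2) follows.

Thus $\nu_q$ is admissible for almost every $q$, and these outcomes are dense in $K$.

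Now let $q_i\to q$ in $K$, with admissible posteriors $\nu_i$. By (A.1), their second moments are bounded. A subsequence therefore converges weakly, together with its means. The limit is carried by $\mathcal C(q)$ because $V$ and $\Psi$ are continuous. It satisfies (8) because the integrands converge uniformly and vanish outside a common compact set. So the limit is admissible at $q$, which proves (i).

*Step 4: Part (ii).* Take $q_i\to q$ along the graph, with $(q_i-q)/|q_i-q|\to\mathbf n$. Here $\mathbf n$ has direction $(1,p)$ for a right slope and $-(1,p)$ for a left slope. By (3), $(z-o)\cdot\mathbf n\le0$ on $\mathcal C(q)$. Also by (3), a limit of admissible posteriors at $q_i$ is carried by $\{(z-o)\cdot\mathbf n\ge0\}$. It is therefore carried by $\mathcal L(q,p)$.

*Step 5: Part (iii).* All slopes are nonnegative, so by (ii), $\mathcal C(q)-o$ misses the open first and third quadrants. A cell with empty interior is thus either $\{o\}$, which is covered by (i), or an interval transversal to $(1,1)$.

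Fix a rational number $\varrho$. Let $F$ consist of the outcomes whose cell is such an interval and meets the line $Y-U=\varrho$, and let $\hat z(q)$ be the point of intersection. This selection is Borel because the relation $z\in\mathcal C(q)$ is closed.

Along any line parallel to $(1,1)$, the sum $r+\pi$ of the chosen outcome is nondecreasing, by monotonicity. This sum determines $q\in K$, and when it increases, $\hat z(q)$ moves weakly in the direction $(1,1)$. So $T$ maps each such line into a parallel line and multiplies distances along it by at least $t$. It also multiplies differences in $Y-U$ by $t$. This proves (A.2).

For almost every $q$ with an interval cell, (9) therefore holds on a dense set of points $\hat z\in\mathcal C(q)$, and hence on the whole cell. $\Box$

**Proof of Lemma 4:** For $q\in K$, let $w=(U_w,Y_w)$ be the mean of an admissible posterior. Then $w\in\mathcal C(q)$ and $\pi=aU_w+\Theta_0$. Steps 1 and 2 assume $\mathrm{Cov}(U,Y)=0$.

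*Step 1: On $K$, $\pi\to\pm\infty$ as $r\to\pm\infty$.* Inequality (9) reads
$$
\frac{(U_w-r)(U_w-\mu_U)}{\mathrm{Var}\,U}+\frac{Y_w(Y_w-\mu_Y)}{\mathrm{Var}\,Y}\le2 .
$$
So $U_w$ is within $C$ of the interval between $r$ and $\mu_U$, and $|Y_w|\le C(1+|r|)$. In particular, $\pi$ is bounded above for $r\le0$.

Suppose $\pi$ stays bounded along a sequence in $K$ with $r\to-\infty$. Fix $(\hat r,\hat\pi)\in K$. Type $w$ weakly prefers $q$ to this outcome, so for $r<\hat r$,
$$
U_w\le\frac{r+\hat r}2+\frac{Y_w(\pi-\hat\pi)}{\hat r-r}\longrightarrow-\infty .
$$
This contradicts the boundedness of $\pi=aU_w+\Theta_0$. The other tail follows by reflection.

*Step 2: On $K$, $r<r'$ implies $\pi<\pi'$.* Suppose instead that $r<r'$ and $\pi\ge\pi'$. By Step 1 and Lemma 2, we may choose in turn:

- the highest belief $\bar\pi$ among points of $K$ with report at most $r$;
- a rightmost point $q_2\in K$ with $\pi_2\le\bar\pi$;
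- a leftmost point $q_1\in K$ with $\pi_1\ge\pi_2$.

Then $r_1\le r<r'\le r_2$ and $\pi_2\le\pi_1\le\bar\pi$.

All points of $K$ to the right of $r_2$ have beliefs above $\bar\pi$. By Lemma 2 and closedness, there is $(r_2,\pi^+)\in K$ with $\pi^+\ge\pi_1$. In the same way, there is $(r_1,\pi^-)\in K$ with $\pi^-\le\pi_2$.

Take a type in $\mathcal C(q_1)$. Compare $q_1$ with $(r_2,\pi^+)$ if $Y\ge0$, and with $q_2$ if $Y\le0$. In both cases the alternative belief is weakly better for this type, so $U\le\bar r\equiv(r_1+r_2)/2$. An admissible posterior at $q_1$ cannot be carried by the line $U=\bar r$, since its support is star-shaped about $(r_1,0)$. Thus $\pi_1<a\bar r+\Theta_0$.

Comparing $q_2$ with $q_1$ and with $(r_1,\pi^-)$ gives $\pi_2>a\bar r+\Theta_0$ in the same way. This contradicts $\pi_2\le\pi_1$.

*Step 3: No jumps.* Under either hypothesis of the lemma, $r<r'$ now implies $\pi\le\pi'$ on $K$. Suppose $K$ contains $q^\pm=(r,\pi^\pm)$ with $\pi^+>\pi^-$.

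A type in $\mathcal C(q^+)$ has $Y\ge0$, because it weakly prefers $q^+$ to $q^-$. Comparison with points just to the right of $r$ then gives $U\le r$. Hence $\pi^+\le ar+\Theta_0$. Symmetrically, $\pi^-\ge ar+\Theta_0$, a contradiction.

So $K$ is the closed graph of a nondecreasing function. That function is continuous, and it equals $P$ by Lemma 2. $\Box$

The next lemma uses three published facts about a log-concave density $\rho$ on the line, with mean $\bar\tau$ and variance $\sigma^2$.

- **(F1)** The third central moment has absolute value at most $2\sigma^3$ (Bubeck and Eldan 2015, Lemma 2).
- **(F2)** The mean is at distance at least $\sigma$ from each end of the support. Equivalently, $\mathbb EX^2\le2(\mathbb EX)^2$ for nonnegative log-concave $X$ (Barlow, Marshall, and Proschan 1963).
- **(F3)** $\rho(\tau)\le C_0\sigma^{-1}\exp(-c_0|\tau-\bar\tau|/\sigma)$ for universal constants $C_0,c_0>0$ (Kim and Samworth 2016).

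**Lemma A.** *There is a universal constant $C_*\ge2$ with the following property. Let $o$ be a point, let $v_0,v_1$ be linearly independent vectors, and let $\ell_0\in(1,\infty]$ and $\ell_1\in(1,\infty)$. For $\gamma\in[0,1]$, put*
$$
v_\gamma=(1-\gamma)v_0+\gamma v_1,\qquad \frac1{\ell_\gamma}=\frac{1-\gamma}{\ell_0}+\frac\gamma{\ell_1},\qquad J(\gamma)=\int_0^{\ell_\gamma}\tau(\tau-1)f(o+\tau v_\gamma)\,d\tau .
$$
*Suppose that $J(0)\ge0$, and that $w=o+v_1$ and $z=o+\ell_1v_1$ satisfy $\langle w-z,w-\mu\rangle>C_*$. Then $J>0$ on $(0,1)$.*

**Proof of Lemma A:** It suffices to show that $J'(\gamma)>0$ at every zero $\gamma\in[0,1)$ of $J$. Fix such a zero and write
$$
v=v_\gamma,\quad \ell=\ell_\gamma,\quad \delta=\ell-1,\quad A=\|v\|,\quad L=\langle\mu-o,v\rangle .
$$
Define $\delta_1,A_1,L_1$ likewise from $v_1$ and $\ell_1$. With $\chi=L_1-A_1^2$, the hypothesis reads $\chi\delta_1>C_*$.

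The probability density $\rho(\tau)\propto\tau\exp(L\tau-A^2\tau^2/2)$ on $[0,\ell]$ is log-concave. It has mean $1$, since $J(\gamma)=0$. Let $\sigma^2$ be its variance and $k$ its third central moment, and put
$$
m=\mathbb E[\tau^2(\tau-1)]=k+2\sigma^2,\qquad j=A^2\sigma^2,\qquad D=\ell\delta\rho(\ell).
$$
If $\ell=\infty$, which requires $\gamma=0$, the derivative is one-sided and every term containing $D$ is read as zero.

Integration by parts gives $h(\ell)\rho(\ell)=\mathbb E[h'+h\,(1/\tau+L-A^2\tau)]$ for polynomials $h$. The choices $h=\tau(\tau-1)$, $h=\tau$ and $h=\tau-1$ yield
$$
D=1+L\sigma^2-A^2m,\qquad \frac D\delta=2+L-A^2-j,\qquad \frac D\ell=2-\mathbb E\Big[\frac1\tau\Big]-j\le1-j. \tag{A.3}
$$

Differentiating the integrand and the upper limit shows that $J'(\gamma)$ is a positive multiple of
$$
\begin{aligned}
G&=(L_1-L)\sigma^2-(\langle v,v_1\rangle-A^2)m+D\Big(1-\frac\ell{\ell_1}\Big)\\
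&=1+L_1\sigma^2-\langle v,v_1\rangle m-\frac{D\ell}{\ell_1},
\end{aligned}
$$
where the second line uses the first identity in (A.3). Since $|\langle v,v_1\rangle m|\le A_1^2\sigma^2+A^2m^2/(4\sigma^2)$,
$$
G\ge\chi\sigma^2+1-\frac{A^2m^2}{4\sigma^2}-\frac{D\ell}{\ell_1}. \tag{A.4}
$$

Eliminating $L$ from the first two identities in (A.3),
$$
A^2m=1-D+\frac{D\sigma^2}\delta-2\sigma^2+j+j\sigma^2 .
$$
By (F1), $A^2k^2/(4\sigma^2)\le j\sigma^2$. Together with the third relation in (A.3), this gives
$$
\begin{aligned}
\frac{A^2m^2}{4\sigma^2}&=A^2m-j+\frac{A^2k^2}{4\sigma^2}\\
&\le1-D+\frac{D\sigma^2}\delta-2\sigma^2(1-j)\\
&\le1-D+D\sigma^2\,\frac{1-\delta}{\delta\ell}.
\end{aligned}
$$
By (F2), $\sigma\le\delta$, so $\sigma^2(1-\delta)/(\delta\ell)\le\min\{\delta,1/4\}$. Substituting in (A.4),
$$
G\ge\chi\sigma^2+D\Big[\frac{\delta_1-\delta}{1+\delta_1}-\min\{\delta,1/4\}\Big].
$$

If $\delta\le\delta_1/4$, the fraction is at least $\frac38\min\{\delta_1,1\}$. The bracket is then nonnegative, and $G>0$.

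If $\delta>\delta_1/4$, the bracket is at least $-2\delta\ge-8\delta^2/\delta_1$. By (F2), $\sigma\le1$, so $\ell\le1+\delta/\sigma$. By (F3),
$$
D\delta^2=\ell\delta^3\rho(\ell)\le C_1\sigma^2,\qquad C_1\equiv C_0\sup_{t\ge0}\,(1+t)t^3\exp(-c_0t).
$$
Hence $G\ge\sigma^2(\chi-8C_1/\delta_1)$, which is positive if we take $C_*=\max\{2,8C_1\}$. $\Box$

**Proof of Lemma 5:** Discard the null set of types whose outcome is exceptional in Lemma 3(iii).

Choose a right slope $p^+$ and a left slope $p^-$ at $q$. Both lie in $[\bar p,\infty]$. By Lemma 3(ii), there are three cases:

- if $p^+=p^-$, the cell lies in $\mathcal L(q,p^+)$;
- if $p^+<p^-$, it lies in the wedge at $o$ spanned by $(-p^+,1)$ and $(-p^-,1)$;
- if $p^+>p^-$, it lies in the wedge spanned by the negatives of these vectors.

The direction of $z-o$ excludes the last case. So $\bar p\le p^+\le p\le p^-$.

Let $\eta$ be signed $\|\cdot\|$-distance along $\mathcal L(q,p)$, measured from the foot in the direction $(-p,1)$. The point $z$ has $\eta=\xi$. Since $p\ge\bar p$, on this line
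$$
\Theta=\Theta(\text{foot})-\alpha\eta,\qquad 0\le\alpha\le C .
$$
It suffices to find a point $w$ on the line with $\Theta(w)=\pi$ and $\eta_w\ge-C_*/\xi$, because then $\mathcal E(q,p)=\alpha\eta_w\ge-C/\xi$. For any point $w$ on the line,
$$
\eta_w<-C_*/\xi\quad\Longrightarrow\quad\langle w-z,w-\mu\rangle=\eta_w(\eta_w-\xi)>C_*. \tag{A.5}
$$

*Case 1: the cell has empty interior.* The cell then lies in $\mathcal L(q,p)$. Let $w$ be the posterior mean. Lemma 3(iii) with $\hat z=z$, together with (A.5), gives $\eta_w\ge-C_*/\xi$.

*Case 2: the cell has interior.* Then $p^+<p^-$. The event $\{q(Z)=q\}$ coincides with $\{Z\in\mathcal C(q)\}$ up to a null set, so Bayes' rule gives
$$
\int_{\mathcal C(q)}(\Theta-\pi)f=0. \tag{A.6}
$$
Since $p^+\ge\bar p$, we have $\Theta<\Theta(o)$ in the interior of the wedge. Hence $\pi<\Theta(o)$. Define the affine function
$$
\tau=\frac{\Theta(o)-\Theta}{\Theta(o)-\pi}.
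$$
By Lemma 3(ii), each edge of the wedge carries an admissible posterior, and $\tau$ has mean $1$ under it. The edges are therefore $\{o+\tau v^\pm:\tau\ge0\}$ for suitable vectors $v^\pm$. The ray through $z$ meets $\{\tau=1\}$ at a point $w=o+v_1$, with $v_1$ in the segment $[v^+,v^-]$. Note that $\Theta(w)=\pi$.

Let $v_0$ be either $v^+$ or $v^-$. Let $\nu$ be the admissible posterior on that edge, and let $\ell_0=\sup\{\tau:o+\tau v_0\in\mathcal C(q)\}$. View $\nu/f$ as a measure in the variable $\tau$. By (8), $(\nu/f)(tE)\ge t^2(\nu/f)(E)$ for Borel sets $E$ and $t\in(0,1)$.

In the variable $\log\tau$, the measure $\nu/(\tau^2f)$ thus gives weakly more mass to a set when the set is shifted to the left. Its distribution function is therefore concave, and it has a nonincreasing density $\psi$. Apart from a possible atom at $o$,
$$
\nu(d\tau)=\tau\,\psi(\tau)f(o+\tau v_0)\,d\tau\quad\text{on }(0,\ell_0).
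$$
Because $\nu$ has mean $1$ and no atom at $1$, we have $\ell_0>1$ and $\psi(1)>0$. Moreover,
$$
0=\int(\tau-1)\,d\nu\le\psi(1)\int_0^{\ell_0}\tau(\tau-1)f(o+\tau v_0)\,d\tau .
$$
This is the hypothesis $J(0)\ge0$ of Lemma A.

Suppose $\eta_w<-C_*/\xi$. Then $z=o+\ell_1v_1$ with $\ell_1>1$, and (A.5) supplies the other hypothesis of Lemma A. The lemma applies to each edge $v_0\ne v_1$. By convexity, the cell contains $o+\tau v_\gamma$ for $0\le\tau<\ell_\gamma$. Any further part of that ray has $\tau>1$. Therefore
$$
\int_{\{\tau\ge0:\ o+\tau v\in\mathcal C(q)\}}\tau(\tau-1)f(o+\tau v)\,d\tau>0
$$
for every $v\in[v^+,v^-]$ other than $v^+$, $v^-$ and $v_1$. The area element in the coordinates $(\tau,v)$ is proportional to $\tau\,d\tau\,dv$. Integrating over $v$ gives $\int_{\mathcal C(q)}(\tau-1)f>0$, which contradicts (A.6). $\Box$

**Proof of Lemma 6:** Let $N=P-P^*$ and fix a report $\hat r$. Consider types
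$$
z=(\zeta-\beta\Lambda,\ \Lambda),\qquad \zeta\in[0,1],\quad \Lambda\to\infty,
$$
chosen outside the null set of Lemma 5. Let $q=(r,\pi)=q(z)$ and $Q=(r^2+\kappa\pi^2)/2$. Such a type maximizes $\Lambda N(r)+\zeta r-Q$. Since $\zeta r\le Q/2+1$, comparison with $\hat r$ gives
$$
N(r)\ge N(\hat r)+\frac{Q/2-C}\Lambda. \tag{A.7}
$$

By Lemma 3(ii), the vector $z-o=(\zeta-\beta\Lambda-r,\ \Lambda-\kappa\pi)$ misses the open first and third quadrants. For large $\Lambda$ it also misses the closed fourth quadrant. Otherwise we would have $r<0$ and $\kappa\pi\ge\Lambda$, although $\pi\le P(0)$ when $r<0$. So $z-o$ is a positive multiple of $(-p,1)$ with $p\in[0,\infty]$, and
$$
p-\beta=\frac{r+\beta\kappa\pi-\zeta}{\Lambda-\kappa\pi}. \tag{A.8}
$$

For $n_1,n_2\ge0$, not both zero, the product $\langle(-\beta,1),(-n_1,n_2)\rangle$ is a positive multiple of
$$
\beta n_1\mathrm{Var}\,Y+(\beta n_2+n_1)\mathrm{Cov}(U,Y)+n_2\mathrm{Var}\,U>0 .
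$$
By compactness of the set of directions, $\xi\ge\Lambda/C$ for large $\Lambda$. As $g$ is bounded away from zero on $[0,\infty]$, Lemma 5 gives $\pi\le B(r,p)+C/\Lambda$. That is,
$$
N(r)\le(\phi(p)-\beta)\,r+\phi_0(p)-\phi_0(\beta)+C/\Lambda. \tag{A.9}
$$

Let $r_*=1+\beta\kappa|P(0)|$. Since $P$ is nondecreasing, (A.8) shows that $p\ge\beta$ when $r\ge r_*$, and that $p\le\beta$ when $r\le-r_*$. By Condition S, $(\phi(p)-\beta)r\le0$ whenever $|r|\ge r_*$.

The functions $\phi$ and $\phi_0$ are bounded on $[0,\infty]$ and Lipschitz near $\beta$. For every $r$, (A.9) therefore yields
$$
N(r)\le C\min\{1,|p-\beta|\}+\frac C\Lambda\le\frac{C(1+\sqrt Q)}\Lambda .
$$
The last inequality follows from (A.8) if $\kappa|\pi|\le\Lambda/2$, and is immediate otherwise.

Combining this with (A.7),
$$
N(\hat r)\le\frac{C+C\sqrt Q-Q/2}{\Lambda}\le\frac C\Lambda .
$$
Letting $\Lambda\to\infty$ gives $N(\hat r)\le0$. Reflection gives $N(\hat r)\ge0$. $\Box$

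**Proofs of Proposition 1 and Corollary 1:** If $e=0$, then $\kappa=\bar p=\mathrm{Cov}(U,Y)=0$, and Condition S holds by Lemma 1. Lemmas 4 and 6 give $P=P^*$. The sender's problem is then strictly concave, so $R=R^*$.

A convex function that is finite almost everywhere is finite everywhere. Hence, for $\kappa=0$, the arguments above use only that almost every type optimizes.

The corollary follows from (7) and from $\varsigma\beta^3+\Delta\beta=1$ as $\varsigma\to0$. $\Box$

**Proof of Lemma 7:** Write $\tilde P(r)=P(r)-\bar pr$. Let $I=[0,\infty]$ if $P$ is assumed nondecreasing, and let $I=[-\infty,\infty]$ under the second hypothesis.

*Step 1: $g$ is bounded away from zero on $I$, and $\phi(p)>p$ for finite $p\in I$ with $p\le\bar p$.* For $p\ge0$, this is part of Condition S.

Under the second hypothesis, $b(p)(1+\kappa p^2)>p$ for all $p\le0$. Indeed, the inequality holds at $p=0$. Equality at some $p<0$ would give $g(p)=1/(1+\kappa p^2)$ and $\phi(p)=p$, and hence a decreasing linear equilibrium. The inequality implies $g(p)\ge1/(1+\kappa p^2)$ and $\phi(p)>p$. Finally, $g(-\infty)=g(\infty)>0$.

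*Step 2: $P$ is continuous.* Its graph is closed by Lemma 2, so it suffices to show that $P$ is locally bounded. This is clear if $P$ is nondecreasing.

Under the second hypothesis, (9) places the mean $w$ of an admissible posterior within $\sqrt2$ of the $\|\cdot\|$-disc with diameter $[o,\mu]$. The boundary of this disc consists of the feet of the lines $\mathcal L(q,p)$. Since $\Theta$ is affine and $\Theta(w)=\pi$,
$$
\max_p\mathcal E(q,p)\ge-C,\qquad \min_p\mathcal E(q,p)\le C .
$$
By (4) and Step 1, $|P(r)|\le C(1+|r|)$.

*Step 3: At a local extremum of $\tilde P$, $\pi=B(r,\bar p)$.* By continuity, there are pairs $r^-<r^+$ arbitrarily close to $r$ with $\tilde P(r^-)=\tilde P(r^+)$. For such a pair, $q^+-q^-$ is a positive multiple of $(a,d)$.

Let $\bar o$ be the midpoint of $o(q^-)$ and $o(q^+)$. By (3), $\Theta\le\Theta(\bar o)$ on $\mathcal C(q^-)$ and $\Theta\ge\Theta(\bar o)$ on $\mathcal C(q^+)$. Lemma 3(i) then gives $\pi^-\le\Theta(\bar o)\le\pi^+$. In the limit, $\pi=\Theta(o)$. Since $\Theta$ is constant on $\mathcal L(q,\bar p)$, this says that $\mathcal E(q,\bar p)=0$.

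*Step 4: $\tilde P(r)\to\pm\infty$ as $r\to\pm\infty$.* By reflection, it suffices to show that $\omega\equiv\liminf_{r\to-\infty}P(r)/r$ exceeds $\bar p$. Suppose $\omega\le\bar p$. Then $\omega$ is finite and belongs to $I$.

Take $t_i\to-\infty$ with $P(t_i)/t_i\to\omega$, and let $r_i$ maximize
$$
P(r)-\omega r-(r-t_i)^2/|t_i|\quad\text{over }[2t_i,\,t_i/2].
$$
The function $P(r)-\omega r$ is at most $o(|t_i|)$ on this interval, and it is $o(|t_i|)$ at $t_i$. Hence $r_i/t_i\to1$ and $P(r_i)/r_i\to\omega$. In particular, $r_i$ is interior for large $i$. Put $q_i=(r_i,P(r_i))$ and
$$
\omega_i=\omega+2(r_i-t_i)/|t_i|\longrightarrow\omega .
$$
At $r_i$, all right slopes are at most $\omega_i$ and all left slopes are at least $\omega_i$.

Suppose first that some one-sided slope $p_i$ at $r_i$ lies weakly between $\omega_i$ and $\bar p$. By Lemma 3(ii), an admissible posterior is carried by $\mathcal L(q_i,p_i)$. By (9), its mean is within $\sqrt2$ of the segment joining $o(q_i)$ to the foot of that line. Therefore
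$$
\max\{\mathcal E(q_i,\bar p),\ \mathcal E(q_i,p_i)\}\ge-C. \tag{A.10}
$$
If there is no such slope, all right slopes are below $\bar p$ and all left slopes are above $\bar p$. Then $\tilde P$ has a local maximum at $r_i$, and Step 3 gives (A.10) with $p_i=\bar p$.

Along a subsequence, $p_i\to p\in[\omega,\bar p]$. By (4) and Step 1,
$$
\frac{\mathcal E(q_i,p_i)}{|r_i|}\longrightarrow-g(p)\big(\phi(p)-\omega\big)<0 .
$$
The same holds with $\bar p$ in place of $p_i$ and $p$. This contradicts (A.10).

*Step 5: Conclusion.* Suppose $\tilde P(r)>\tilde P(r')$ for some $r<r'$. By Step 4, $\tilde P$ has a maximizer $r_1$ on $(-\infty,r']$ and a minimizer $r_2$ on $[r_1,\infty)$. Then $r_1<r_2$, both points are local extrema, and $\tilde P(r_1)>\tilde P(r_2)$. But Step 3 gives
$$
\tilde P(r_2)-\tilde P(r_1)=(\phi(\bar p)-\bar p)(r_2-r_1)>0,
$$
a contradiction. $\Box$

**Proof of Proposition 2:** Condition S holds by Lemma 1, and the slope of any linear equilibrium solves (6). Lemmas 2, 7 and 6 give $P=P^*$ in both parts, and hence $R=R^*$.

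For the sufficient conditions stated after the proposition, note that $e^2\sigma_\theta^2\le4\sigma_y^2(\Delta-e\lambda/c)$ makes $\varsigma\beta^2+\kappa\beta+\Delta-\kappa\lambda$ nonnegative for all $\beta$. The left side of (6) is then at most $-1$ for $\beta<0$.

For fixed $\kappa$, the left side of (6) is negative on some interval $[-t_0,0]$ that does not depend on $\varsigma$. It is also negative on $(-\infty,-t_0]$ once $\varsigma$ is large. $\Box$

**Proof of Corollary 2:** Here $g=1$, $\bar p=0$ and
$$
\phi(p)=a\,\frac{\mathrm{Var}\,U+p\,\mathrm{Cov}(U,Y)}{\mathrm{Var}(U+pY)} .
$$
Since $\mathrm{Cov}(U,Y)\ge0$, this function decreases strictly from $a$ to $0$ on $[0,\infty]$. So Condition S holds, and Lemmas 4 and 6 apply. $\Box$
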